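\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\RHom}{R\mathcal Hom}
\newcommand{\ch}{\operatorname{ch}}

\title{\bf Convolution Kernels and Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Under Arinkin's Fourier transform, the tensor product on a
family of compactified Jacobians corresponds to a convolution. Its kernel is
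determined here for families of integral curves with arbitrary planar
singularities that satisfy the Severi inequality: it is the structure sheaf of
the normalized closure of the graph of addition. This normalization is shown to
be Gorenstein, and the theorem of the square is extended to the whole Poincar\'e
sheaf. Examples show that the normalization need not be flat over the base or
have rational singularities.

\section{Introduction}

The Fourier transform on a commutative group turns convolution into
multiplication. Convolution is an integral operator whose kernel
\begin{equation}\label{delta}
K(x_1,x_2;x_3)=\delta(x_1+x_2-x_3)
\end{equation}
is concentrated on the graph of addition. S.~Mukai \cite{Mu} proved the same for
coherent sheaves on an abelian variety, where (\ref{delta}) becomes the
structure sheaf of the graph.

D.~Arinkin \cite{Ar} extended Mukai's transform to the compactified Jacobians of
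integral curves with planar singularities. These occur, for instance, as
singular fibres of Hitchin systems. They are not groups, but one can still
transport the tensor product through the transform. This gives a convolution
whose kernel $\cK$ is a complex on the triple fibre product. D.~Maulik, J.~Shen
and Q.~Yin \cite{MSY} proved that $\cK$ is supported in codimension at least
the genus, and used this to show that the perverse filtration is multiplicative.
Their bound is now an axiom for dualizable abelian fibrations \cite{MSY2}, and it
has analogues for toroidal and Prym fibrations \cite{BFIM,La}. Over the smooth
curves $\cK$ is given by (\ref{delta}). As far as I know, it has not been
determined over curves with general planar singularities.

A geometric form of the question arises for integrable systems. The graph of
addition is a Lagrangian correspondence, which underlies the monoidal structure
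of A.~Subotic \cite{Su} and the multiplication kernels of M.~Kontsevich and
A.~Odesskii \cite{KO}. One wants to know what it becomes at the singular fibres.
M.~Abouzaid, N.~Bottman and Y.~Niu \cite{ABN} settled the case of nodal fibres
of genus one, in the symplectic setting. There the closure of the graph is an
immersed manifold with a double point.

The aim of this paper is to answer both questions in every genus and for all
planar singularities of integral curves. Let $M\to B$ be a family of compactified
Jacobians satisfying the Severi inequality (\ref{severi}). Let $\nu:\tG\to
M\times_BM\times_BM$ be the normalization of the closure of the graph of
addition. We prove that $\tG$ is Gorenstein, that it is a small modification of
$M\times_BM$, and that
\begin{equation}\label{main}
\cK\simeq\nu_*\cO_{\tG}.
\end{equation}
The same holds for any number of summands (Proposition \ref{graph}). Thus the
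convolution is computed by pulling back to $\tG$ and pushing forward, as it is on
a group (see Section 5).

The proof develops the method by which Arinkin inverted his transform. The
kernel turns out to be dual to itself, so a bound on its support forces it to be
a Cohen--Macaulay sheaf. Over the locus where addition is undefined the bound
improves by two (see Section 3). The kernel is therefore recovered from the locus
where addition is defined.

Two properties of the genus one case are lost in general. For plane curves of
large degree with a point of multiplicity ten, $\tG$ is not flat over $B$ and its
singularities are not rational (see Section 6). In particular, the normalization
in (\ref{main}) cannot be replaced by a resolution of singularities.

\section{Compactified Jacobians and the Poincar\'e Sheaf}

We work over $\mathbb C$. Let $B$ be a smooth connected quasi-projective
variety. Consider a flat projective family over $B$ of integral curves $C_b$ of
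arithmetic genus $g\ge1$ with planar singularities, together with a section $o$
through the smooth locus. Let $\widetilde C_b$ be the normalization of $C_b$, and
let $g-\delta(b)$ be its genus. We assume throughout the {\em Severi inequality}
\begin{equation}\label{severi}
\dim\{b\in B\mid\delta(b)=k\}\le\dim B-k\qquad(k\ge0).
\end{equation}
It holds for versal families (cf. \cite{DH}), so every integral curve with planar
singularities occurs in a family of this kind. It also holds in the setting of
\cite{MSY}, where the total space of the compactified Jacobians is smooth.

Let $M\to B$ be the relative compactified Jacobian. Its fibre $M_b$ parametrizes
the torsion-free sheaves of rank one and degree zero on $C_b$. Recall
(cf. \cite{AIK}) that $M\to B$ is flat and projective, and that its fibres are
integral local complete intersections of dimension $g$. The line bundles form an
open subset $J\subset M$. This is a smooth group scheme over $B$, and it acts on
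$M$ by tensor product. The dual sheaf defines an involution $\iota$ of $M$.

Products of $B$-schemes are taken over $B$ unless we say otherwise. Put
\[ n_r=\dim M^r=\dim B+rg. \]
The boundary $M_b\setminus J_b$ has dimension at most $g-1$, and it is empty for
general $b$. So the complement of the smooth open subset $J^r\subset M^r$ has
codimension at least two. It follows that the integral local complete
intersection $M^r$ is normal. It also follows that the relative dualizing sheaf
of $M$ is the pull-back of $\lambda=(\det\operatorname{Lie}J)^{-1}$, since this
is true on $J$. A line bundle on $B$ and its pull-backs will be denoted by the
same letter.

We shall use the following {\em extension principle}
\cite[5.10.5]{EGA}. Let $\mathcal G$ be a Cohen--Macaulay sheaf whose support has
pure dimension $n$. Let $j$ be an open embedding whose complement meets the
support in dimension at most $n-2$. Then $\mathcal G=j_*j^*\mathcal G$. In
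particular, an isomorphism between maximal Cohen--Macaulay sheaves extends across
a subset of codimension two.

Trivialize the universal sheaf along $o$, and let $\theta$ be the line bundle on
$M$ with fibres $\theta(F)=\det R\Gamma(F)^{-1}$. It is ample relative to $B$
(cf. \cite{Es}). The Poincar\'e bundle on $(J\times M)\cup(M\times J)$ has fibres
\begin{equation}\label{poincare}
\theta(F_1)\otimes\theta(F_2)\otimes\theta(F_1\otimes F_2)^{-1}
\otimes\theta(\cO)^{-1}.
\end{equation}
Restrict it to $\{F\}\times J_b$, and pull it back by the Abel map
$p\mapsto\cO(p-o)$ to the smooth locus $C_b^{\rm sm}$. By (\ref{poincare}), the
result is $F|_{C_b^{\rm sm}}$.

If $\cP$ is a sheaf on $M^2$ and $x,y$ are $B$-morphisms to $M$, we write
$\cP(x,y)$ for $(x,y)^*\cP$. The next statement collects the results we need from
\cite{Ar}: Theorems A and C and Sections 6 and 7, which hold for families of
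curves.

\begin{prop}[Arinkin]\label{arinkin}
The Poincar\'e bundle extends to a maximal Cohen--Macaulay sheaf $\cP$ on $M^2$
with the following properties.

{\rm (i)} The sheaf $\cP$ is symmetric. It is flat over either factor, with
maximal Cohen--Macaulay restrictions to the fibres.

{\rm (ii)} Its dual is given by $\cP^\vee(x,y)\simeq\cP(x,\iota y)$.

{\rm (iii)} On $M\times J\times M$ one has
$\cP(x,L\otimes y)\simeq\cP(x,L)\otimes\cP(x,y)$.

{\rm (iv)} If $p:M^3\to M^2$ forgets $y$ and $\Delta\subset M^2$ is the diagonal,
then
\[ Rp_*\bigl(\cP(x_1,y)\otimes\cP^\vee(x_2,y)\bigr)\otimes\lambda[g]
\simeq\cO_\Delta . \]
\end{prop}

Let $\Phi$ and $\Psi$ be the integral transforms with kernels $\cP$ and
$\cP^\vee\otimes\lambda[g]$. For any flat $B$-scheme $X$ of finite type they act
on the quasi-coherent derived category $D(X\times M)$. By (i) and (iv), they are
inverse to each other.

Let $U_r\subset M^r$ be the open set where at most one entry is not a line
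bundle. Tensor product defines a morphism $\sigma:U_r\to M$. It is smooth,
because on $J^{r-1}\times M$ it differs from the projection by an automorphism,
and similarly on the other charts. Consider on $M^r\times M$ the sheaf
\[ \cP_r=\cP(x_1,y)\otimes\dots\otimes\cP(x_r,y). \]

\begin{prop}\label{product}
The tensor product defining $\cP_r$ agrees with the derived one, and $\cP_r$ is
maximal Cohen--Macaulay and flat over the last factor. On $U_r\times M$ one has
$\cP_r\simeq\cP(\sigma x,y)$.
\end{prop}

\begin{proof}
The scheme $M^r\times M$ is the fibre product of $r$ copies of $M^2$ over the
last factor $M$. By Proposition \ref{arinkin}(i), $\cP_r$ is an exterior product
of sheaves flat over this factor. So there are no higher Tor sheaves, and $\cP_r$
is flat over $M$. Its restrictions to the fibres are exterior products of maximal
Cohen--Macaulay sheaves. Since $M$ is Cohen--Macaulay, $\cP_r$ is maximal
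Cohen--Macaulay \cite[6.3.3]{EGA}.

The sheaf $\cP(\sigma x,y)$ is also maximal Cohen--Macaulay, as $\sigma$ is
smooth. The two sheaves are isomorphic on $J^r\times M$ by Proposition
\ref{arinkin}(iii), and the extension principle applies.
\end{proof}

\section{Convolution Kernels and Duality}

Fix $r\ge1$. Let $p:M^{r+1}\times M\to M^{r+1}$ be the projection which forgets
$y$, and put
\[ \cQ=\cP(x_1,y)\otimes\dots\otimes\cP(x_r,y)\otimes\cP^\vee(x_{r+1},y). \]
This sheaf is obtained from $\cP_{r+1}$ by applying $\iota$ to $x_{r+1}$. So the
first assertion of Proposition \ref{product} holds for it as well.

\begin{defn}
The {\em convolution kernel} for $r$ factors is the complex
\begin{equation}\label{kernel}
\cK_r=\Psi(\cP_r)=Rp_*\cQ\otimes\lambda[g]
\end{equation}
on $M^{r+1}$. We denote by $S_r$ the union of the supports of its cohomology
sheaves.
\end{defn}

The kernel $\cK$ of \cite{MSY} is $\cK_2$. The fibres of $p$ have dimension $g$,
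so $\cK_r$ has coherent cohomology, placed in degrees $-g,\dots,0$.

\begin{prop}\label{dual}
One has $\RHom(\cK_r,\cO)\simeq\cK_r\otimes\lambda^{-1}[-g]$.
\end{prop}

\begin{proof}
The sheaf $\cQ$ is maximal Cohen--Macaulay on a Gorenstein variety. Hence
$\RHom(\cQ,\cO)$ is the maximal Cohen--Macaulay sheaf $\cQ^\vee$. Let $\iota_y$ be
the involution acting on the variable $y$. On the open set $y\in J$ all factors
of $\cQ$ are line bundles, and Proposition \ref{arinkin}(ii) gives
$\cQ^\vee\simeq\iota_y^*\cQ$ there. By the extension principle this holds
everywhere. Since $p\iota_y=p$, Grothendieck duality gives
\[ \RHom(Rp_*\cQ,\cO)\simeq Rp_*\cQ^\vee\otimes\lambda[g]
\simeq Rp_*\cQ\otimes\lambda[g]=\cK_r . \]
It remains to twist by $\lambda^{-1}[-g]$.
\end{proof}

The next statement is a variant of the support argument given in \cite{Ar} for
$r=1$ and in \cite{MSY} for $r=2$.

\begin{prop}\label{torsion}
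If $x=(F_1,\dots,F_{r+1})\in S_r$ lies over $b$, then the line bundle
$F_1\otimes\dots\otimes F_r\otimes F_{r+1}^{-1}$ on $C_b^{\rm sm}$ has finite
order.
\end{prop}

\begin{proof}
Choose $i$ such that $\cR=R^ip_*\cQ$ has a non-zero fibre $V$ at $x$. Let
$\Lambda$ be the restriction of $\cQ$ to $M^{r+1}\times J$; it is a line bundle.
On $M^{r+1}\times J\times M$, Proposition \ref{arinkin}(iii) gives
\[ \cQ(x,L\otimes y)\simeq\Lambda(x,L)\otimes\cQ(x,y). \]
The map $y\mapsto L\otimes y$ is an automorphism over $M^{r+1}\times J$. Take the
$i$-th direct image along $y$ and use flat base change. We get
$q^*\cR\simeq\Lambda\otimes q^*\cR$, where $q:M^{r+1}\times J\to M^{r+1}$ is the
projection.

On $\{x\}\times J_b$ this isomorphism reads
$V\otimes\cO\simeq V\otimes\Lambda$. Taking determinants, we see that
$\Lambda^{\otimes\dim V}$ is trivial there. Now pull back by the Abel map.
\end{proof}

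\begin{cor}\label{bound}
One has
\[ \dim S_r\le n_r,\qquad\dim\bigl(S_r\setminus(U_r\times M)\bigr)\le n_r-2. \]
\end{cor}

\begin{proof}
Fix $b$. Let $H\subset J_b$ be the subgroup of line bundles that have finite
order on $C_b^{\rm sm}$. It is the preimage of the subgroup of
$\operatorname{Pic}^0(\widetilde C_b)$ formed by the classes that have a non-zero
multiple supported over the singular points. The latter subgroup is countable.
The kernel of $J_b\to\operatorname{Pic}^0(\widetilde C_b)$ has dimension
$\delta(b)$. Since $\mathbb C$ is uncountable, a closed subset of $J_b$ contained
in a coset of $H$ has dimension at most $\delta(b)$.

Let $J_b$ act on the last factor of $M_b^{r+1}$, and let $W$ be a closed
invariant subset. Consider
\[ Z=\{(L,w)\in J_b\times W\mid Lw\in S_r\}. \]
The map $(L,w)\mapsto(L,Lw)$ identifies $Z$ with $J_b\times(W\cap S_r)$. On the
other hand, by Proposition \ref{torsion}, each fibre of the projection $Z\to W$
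lies in a coset of $H$. Therefore
\[ \dim(W\cap S_r)\le\dim W-g+\delta(b). \]
First take $W=M_b^{r+1}$. Then take for $W$ the set where at least two of
$F_1,\dots,F_r$ are not line bundles; its dimension is at most $(r+1)g-2$. The
resulting bounds are $rg+\delta(b)$ and $rg+\delta(b)-2$. Letting $b$ vary and
using (\ref{severi}), we obtain both inequalities.
\end{proof}

\begin{prop}\label{CM}
The complex $\cK_r$ is a Cohen--Macaulay sheaf, and its support has pure dimension
$n_r$.
\end{prop}

\begin{proof}
The sheaves $\mathcal H^j(\cK_r)$ vanish for $j>0$. By Corollary \ref{bound}, they
are supported in codimension at least $g$ in the Gorenstein variety $M^{r+1}$. So
$\mathcal Ext^i(\mathcal H^j(\cK_r),\cO)=0$ for $i<g$. These Ext sheaves
contribute to $\RHom(\cK_r,\cO)$ in degree $i-j$, and hence this complex has no
cohomology below degree $g$.

By Proposition \ref{dual}, $\cK_r$ then has no cohomology below degree $0$. Thus
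it is a sheaf. By the same proposition, its dual is concentrated in degree $g$.
By local duality, this means that $\cK_r$ is Cohen--Macaulay of pure codimension
$g$.
\end{proof}

\section{The Graph of Addition}

\begin{defn}
Let $\Gamma_r\subset M^{r+1}$ be the reduced closure of the graph of the addition
map $J^r\to J$. Its normalization $\tG_r$ is called the {\em normalized graph of
addition}. We write
\[ \nu=(\rho,\sigma):\tG_r\longrightarrow M^r\times M \]
for the natural finite morphism.
\end{defn}

The variety $U_r$ is integral and normal. So the part of $\Gamma_r$ over $U_r$ is
the graph of $\sigma:U_r\to M$, and $\rho$ is an isomorphism over $U_r$. We regard
$U_r$ as an open subset of $\tG_r$; the two meanings of $\sigma$ then agree. We
can now prove the main result.

\begin{prop}\label{graph}
For every $r\ge1$ the following hold.

{\rm (i)} The complement of $U_r$ in $\tG_r$ has codimension at least two. Thus
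$\rho$ is a small projective birational morphism.

{\rm (ii)} There is an isomorphism $\cK_r\simeq\nu_*\cO_{\tG_r}$. In particular,
$S_r=\Gamma_r$.

{\rm (iii)} The variety $\tG_r$ is Gorenstein, with canonical bundle
$\omega_B\otimes\lambda^{r}$.
\end{prop}

\begin{proof}
Let $j$ be the embedding of $U_r\times M$ in $M^{r+1}$, and let
$G\subset U_r\times M$ be the graph of $\sigma$. Pull back Proposition
\ref{arinkin}(iv) by the smooth morphism
$\sigma\times{\rm id}:U_r\times M\to M^2$. By Proposition \ref{product} and flat
base change,
\begin{equation}\label{open}
j^*\cK_r\simeq(\sigma\times{\rm id})^*\cO_\Delta=\cO_G .
\end{equation}
Hence $S_r$ contains $G$, and so it contains the closure $\Gamma_r$. By Corollary
\ref{bound}, $\Gamma_r\setminus G$ has dimension at most $n_r-2$. Since $\nu$ is
finite, this proves (i).

By Proposition \ref{CM} and Corollary \ref{bound}, the extension principle applies
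to $\cK_r$. Together with (\ref{open}) it gives $\cK_r\simeq j_*\cO_G$. On the
other hand, regular functions on the normal variety $\tG_r$ extend across a subset
of codimension two. So (i) gives $\nu_*\cO_{\tG_r}=j_*\cO_G$. This proves (ii).

The morphism $\nu$ is finite, and $\nu_*\cO_{\tG_r}$ is Cohen--Macaulay by (ii).
Hence $\tG_r$ is Cohen--Macaulay. Its canonical sheaf is reflexive, and on
$U_r\subset M^r$ it is $\omega_B\otimes\lambda^r$. By (i) the two sheaves agree on
all of $\tG_r$. This proves (iii).
\end{proof}

The variety $\tG_2$ can also be constructed from the Poincar\'e sheaf alone. For
$k\in\mathbb Z$, let $\cP^{[k]}$ be the direct image on $M^2$ of the $k$-th power
of the line bundle $\cP|_{U_2}$. Thus $\cP^{[1]}=\cP$. Write
$\rho=(\rho_1,\rho_2)$, and consider on $\tG_2$ the line bundle
\[ \cN=\rho_1^*\theta\otimes\rho_2^*\theta\otimes\sigma^*\theta^{-1}
\otimes\theta(\cO)^{-1}. \]

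\begin{cor}\label{proj}
One has $\cP^{[k]}\simeq\rho_*\cN^k$ for all $k$. The algebra
$\bigoplus_{k\ge0}\cP^{[-k]}$ is finitely generated over $\cO_{M^2}$, and its
relative ${\rm Proj}$ is $\tG_2$.
\end{cor}

\begin{proof}
By (\ref{poincare}), $\cN$ and $\cP$ agree on $U_2$. By Proposition
\ref{graph}(i), sections of $\cN^k$ extend from $U_2$ to $\tG_2$. This gives the
first assertion. Since $\nu$ is finite and $\theta$ is ample over $B$, the bundle
$\cN^{-1}$ is $\rho$-ample. The other assertions follow.
\end{proof}

For toroidal fibrations, the Poincar\'e sheaf is likewise obtained as the direct
image of a line bundle in \cite{BFIM}.

\begin{exa}
Let $M$ be a smooth elliptic surface whose singular fibres are nodal cubics, and
let $s\in M_b$ be a node. The threefold $M^2$ has an ordinary double point at
$(s,s)$, and near this point $\cP^{[-1]}$ is isomorphic to the ideal of the
diagonal. By Corollary \ref{proj}, $\tG_2$ is a small resolution. Its exceptional
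line maps finitely, and hence onto, the nodal curve $\{(s,s)\}\times M_b$. So
$(s,s,s)$ has more than one preimage. This is the double point found in
\cite{ABN}. It shows that $\cK_2$ differs from $\cO_{\Gamma_2}$ already in genus
one.
\end{exa}

\begin{rem}
Assertion (i) of Proposition \ref{graph} and the Gorenstein property are
\'etale local on $B$. They therefore hold without the section $o$, and for
sheaves of arbitrary degrees.
\end{rem}

\section{Convolution and the Theorem of the Square}

Proposition \ref{arinkin}(iii) expresses the multiplicativity of $\cP$ when one of
the two summands is a line bundle. This restriction can now be removed.

\begin{prop}\label{square}
On $M^r\times M$ there is an isomorphism
\begin{equation}\label{sq}
R(\rho\times{\rm id})_*(\sigma\times{\rm id})^*\cP\simeq
\cP(x_1,y)\otimes\dots\otimes\cP(x_r,y).
\end{equation}
Moreover, $R\rho_*\cO_{\tG_r}=\cO_{M^r}$.
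\end{prop}

\begin{proof}
Both $M^2$ and $\cP$ are flat over the first factor, so the pull-back in
(\ref{sq}) agrees with the derived one. By base change and the projection formula,
the left side is $\Phi(\nu_*\cO_{\tG_r})$. By Proposition \ref{graph}(ii), this
equals $\Phi\Psi(\cP_r)\simeq\cP_r$.

Now restrict (\ref{sq}) to $y=\cO$. The zero section lies in the smooth
$B$-scheme $J$, so this restriction commutes with the derived direct image. The
sheaf $\cP$ is trivial along $y=\cO$, and we obtain the last assertion.
\end{proof}

\begin{defn}
The {\em convolution} of $A_1,\dots,A_r\in D(M)$ is
\[ A_1*\dots*A_r=R\sigma_*L\rho^*(A_1\boxtimes\dots\boxtimes A_r). \]
\end{defn}

Here and below, tensor products of complexes are derived.

\begin{cor}\label{conv}
There is a functorial isomorphism
\[ \Phi(A_1*\dots*A_r)\simeq\Phi(A_1)\otimes\dots\otimes\Phi(A_r). \]
In particular, convolution is commutative, its unit is the structure sheaf of the
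zero section, and
\[ (A_1*A_2)*A_3\simeq A_1*A_2*A_3\simeq A_1*(A_2*A_3). \]
\end{cor}

\begin{proof}
By (\ref{sq}) and the projection formula, the left side is the direct image of
$(A_1\boxtimes\dots\boxtimes A_r)\otimes\cP_r$ on the last factor of
$M^r\times M$. The K\"unneth formula over this factor identifies it with the right
side. The remaining assertions hold because $\Phi$ is an equivalence which takes
the structure sheaf of the zero section to $\cO_M$.
\end{proof}

\begin{cor}
Suppose that $M$ is smooth. Then the Pontryagin product
\[ u*v=\sigma_*\bigl(\rho_1^*u\cdot\rho_2^*v\cap[\tG_2]\bigr),\qquad
CH^i(M)_{\mathbb Q}\otimes CH^j(M)_{\mathbb Q}\to CH^{i+j-g}(M)_{\mathbb Q}, \]
is commutative and associative. Its unit is the class of the zero section.
\end{cor}

\begin{proof}
The Chern character identifies $K(M)_{\mathbb Q}$ with $CH^*(M)_{\mathbb Q}$. By
the Riemann--Roch theorem \cite[Theorem 18.3]{Fu},
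\[ \ch(A_1*A_2)\,{\rm td}(M)=
\sigma_*\bigl(\rho_1^*\ch A_1\cdot\rho_2^*\ch A_2\cap{\rm Td}(\tG_2)\bigr). \]
The class ${\rm Td}(\tG_2)$ is $[\tG_2]$ plus terms of smaller dimension. Suppose
that $\ch A_1$ and $\ch A_2$ equal $u$ and $v$ up to terms of higher codimension.
Then $\ch(A_1*A_2)$ equals $u*v$ up to terms of higher codimension. So the product
is the associated graded of the one in Corollary \ref{conv}.
\end{proof}

Formula (\ref{kernel}) also makes sense for a single curve $C_b$. It defines the
kernel $\cK_{r,b}$ of the convolution on $M_b$.

\begin{cor}\label{fibre}
The complex $\cK_{r,b}$ is the derived restriction of $\nu_*\cO_{\tG_r}$ to
$M_b^{r+1}$. The following conditions are equivalent: $\cK_{r,b}$ is a sheaf;
$\tG_r$ is flat over $B$ along the fibre over $b$; the fibre of $\Gamma_r$ over
$b$ has dimension $rg$.
\end{cor}

\begin{proof}
The first assertion follows by base change, since $\cQ$ is flat over $B$. The
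derived restriction is computed by the Koszul complex of local coordinates at $b$.
As $\tG_r$ is Cohen--Macaulay, each of the three conditions says that these
coordinates form a regular sequence along the fibre.
\end{proof}

\section{Curves with a Point of High Multiplicity}

Fix a point $o\in\mathbb P^2$ on the line at infinity. In this section $B$ is the
space of integral plane curves of degree $e\ge3$ which pass through $o$ and are
smooth there. For the family of all integral plane curves of degree $e$, the
inequality (\ref{severi}) is classical (cf. \cite{Ha}), and the total space of the
compactified Jacobians is smooth \cite{LP}. Both properties pass to the family of
curves with a marked smooth point. Since $PGL_3$ acts transitively on the plane,
they pass to $B$ as well.

Let $R$ be the local ring of $\mathbb A^2$ at the origin and $\fm$ its maximal
ideal. The multiplicity of $C_b$ at the origin can be any positive $m<e$, as the
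curves $x^m=x^{e-1}y+y^e$ with $o=(1:0:0)$ show.

\begin{prop}\label{nonflat}
Suppose that $d\ge2$, $e\ge2d^2$, and that $C=C_b$ has multiplicity at least $2d$
at the origin. Then the fibre $\Gamma_b$ of $\Gamma_2$ over $b$ satisfies
\[ \dim\Gamma_b\ge2g+\lfloor d^2/4\rfloor-d. \]
In particular, if $d\ge5$, then $\tG_2$ is not flat over $B$ and $\cK_{2,b}$ is
not a sheaf.
\end{prop}

\begin{proof}
We first construct a large family of triples of ideals of $R$. Let $I_1$ satisfy
$\fm^d\subset I_1\subset\fm^{d-1}$ and $\dim I_1/\fm^d=\lfloor d/2\rfloor$. Such
ideals form a Grassmannian of dimension $\lfloor d^2/4\rfloor$. They have a common
colength $a\le d^2$. Let $f,h$ be polynomials of order $d$ with coprime initial
forms, and put
\begin{equation}\label{link}
I_2=(f,h),\qquad I_3=(h)+fI_1 .
\end{equation}
(The passage from $I_1$ to $I_3$ is the basic double link of \cite{LR}.) Let $T$
be the constructible set of all triples $(I_1,I_2,I_3)$ obtained in this way.

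The ideal $I_2$ has colength $d^2$. The resultant of the initial forms is
non-zero, so Nakayama's lemma gives $\fm^{d-1}I_2=\fm^{2d-1}$. Consequently
\begin{equation}\label{incl}
\fm^{2d}=\fm^dI_2\subset I_1I_2\subset I_3 .
\end{equation}
Modulo $\fm^{2d}$, the pairs $(f,h)$ form an open subset of $(\fm^d/\fm^{2d})^2$.
Those generating a given $I_2$ form an open subset of $(I_2/\fm^{2d})^2$. So the
ideals $I_2$ form a family of dimension $2\dim(\fm^d/I_2)=d^2-d$.

Since $f,h$ is a regular sequence and $I_2\subset I_1$, the module $I_2/I_1I_2$ is
free over $R/I_1$ with basis $f,h$. Its submodule $I_3/I_1I_2$ is generated by
$h$. Hence $I_3$ has colength $a+d^2$. Replacing $h$ by $h-uf$ leaves $I_2$
unchanged, while distinct classes $u\in R/I_1$ give distinct ideals $I_3$.
Therefore
\begin{equation}\label{dimT}
\dim T\ge\lfloor d^2/4\rfloor+(d^2-d)+a .
\end{equation}

Next we map $T$ to $\Gamma_b$. Consider the triples $(Z_1,Z_2,Z_1\sqcup Z_2)$,
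where $Z_1,Z_2\subset\mathbb A^2$ are disjoint subschemes of lengths $a$ and
$d^2$. Let $Y$ be the closure of this set in the product of three Hilbert schemes.
It is irreducible by \cite{Fo}, and $Z_1,Z_2\subset Z_3$ at all its points.

We claim that $T\subset Y$. For small $t\ne0$, the part of $\{f+t=h=0\}$ near the
origin has length $d^2$ and misses the origin. The ideal of its union with
$V(I_1)$ contains $h$ and $(f+t)I_1$. The limit of this ideal as $t\to0$ contains
$I_3$ and has the same colength, so it equals $I_3$. This proves the claim.

For a subscheme $Z$ of length $l$ of a curve in our family, let $[Z]\in M$ be its
ideal sheaf on the curve, twisted by $lo$. Any subscheme of length at most $e+1$
imposes independent conditions on curves of degree $e$. So the curves containing
$Z_3\sqcup\{o\}$ form a projective bundle over $Y$, which is irreducible. On the
open part where the curve belongs to $B$, the triple $([Z_1],[Z_2],[Z_3])$ defines
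a morphism to $M^3$. At a general point the curve is smooth and $Z_3=Z_1+Z_2$.
Hence the whole image lies in $\Gamma_2$. By (\ref{incl}), the curve $C$ contains
$Z_3$ for every point of $T$. This gives the required map.

The closure $\Gamma_2$ is invariant under the action
\[ (F_1,F_2,F_3)\mapsto
(L_1\otimes F_1,\;L_2\otimes F_2,\;L_1\otimes L_2\otimes F_3) \]
of $J^2$, since $J^2\times\Gamma_2$ is irreducible. Let $D_1,D_2$ run over the
effective divisors of degree $2g$ on $C^{\rm sm}$. We obtain a map
\[ (Z_1,Z_2,Z_3,D_1,D_2)\longmapsto
\bigl([Z_1\sqcup D_1],\,[Z_2\sqcup D_2],\,[Z_3\sqcup(D_1+D_2)]\bigr)\in\Gamma_b \]
from a set of dimension $\dim T+4g$.

It remains to bound its fibres. By Riemann--Roch, the subschemes of $C$ of length
$l\ge2g$ with a given class form a projective space of dimension $l-g$. So in a
fibre the data $(Z_1,D_1)$ and $(Z_2,D_2)$ vary in dimensions at most $a+g$ and
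$d^2+g$. Once they are fixed, the ideal sheaf of $Z_3$ on $C$ is known up to
isomorphism. An isomorphism between two such ideals is multiplication by a
rational function that is invertible away from the origin. Up to a scalar, this
function is determined by its orders on the branches at the origin. Thus there are
only countably many choices of $Z_3$. By (\ref{dimT}),
\[ \dim\Gamma_b\ge\dim T+4g-(a+d^2+2g)\ge2g+\lfloor d^2/4\rfloor-d. \]
The last assertion follows from Corollary \ref{fibre}.
\end{proof}

\begin{prop}
If $e\ge10$, then the singularities of $\tG_2$ are not rational.
\end{prop}

\begin{proof}
Suppose that they are. Since $R\rho_*\cO=\cO$ by Proposition \ref{square}, $M^2$
has rational singularities too. Being Gorenstein, it is then canonical
\cite[Corollary 5.24]{KM}.

Take a curve $C_b$ of multiplicity $m=9$ at the origin. Let $F\in M_b$ be the
direct image of a line bundle of suitable degree on $\widetilde C_b$. Then
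$\dim F/\fm F=m$. Write the equation of the universal curve as
$E=\sum c_{ij}x^iy^j$, normalized so that one coefficient that is non-zero at $b$
equals $1$. The $c_{ij}$ with $i+j<m$ are part of a system of local coordinates
$t_1,\dots,t_\beta$ on $B$ at $b$.

Near $(F,0)$ the universal sheaf is the cokernel of an $m\times m$ matrix $A$, and
$\det A$ is $E$ times a unit. Consider the locus in $M$ where all entries of $A$
vanish at the origin, and let $W$ be an irreducible component of it through $F$.
Its codimension is at most $m^2$. The entries of $A$ lie in the ideal $I_W+\fm$,
so $E\in(I_W+\fm)^m$. Hence
\begin{equation}\label{orders}
c_{ij}\in I_W^{\,m-i-j}\qquad(i+j<m).
\end{equation}

In the smooth variety $X=M\times_{\mathbb C}M$, the subvariety $M^2$ is cut out
near $(F,F)$ by the regular sequence $t_l'-t_l''$, where the primes refer to the
two factors. Let $H_l$ be the corresponding divisors, and put
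$X_k=H_1\cap\dots\cap H_k$. The variety $X_\beta=M^2$ is normal. Hence, by
descending induction, all the $X_k$ are normal near $(F,F)$.

Recall inversion of adjunction \cite{Ka}. Let $S$ be a normal Cartier divisor in a
normal Gorenstein variety $V$, and let $D$ be an effective Cartier divisor not
containing $S$. If $(S,D|_S)$ is log canonical, then $(V,S+D)$ is log canonical
near $S$. Apply this to $X_{k+1}\subset X_k$ for $k=\beta-1,\dots,0$. We find that
$(X,\sum H_l)$ is log canonical near $(F,F)$.

The multiplicity of $\sum H_l$ along $W\times_{\mathbb C}W$ is therefore at most
the codimension of this subvariety, which is at most $2m^2=162$. But by
(\ref{orders}) this multiplicity is at least
\[ \sum_{k=0}^{m-1}(k+1)(m-k)=\binom{m+2}{3}=165 . \]
This contradiction proves the proposition.
\end{proof}

Thus the derived direct image of the structure sheaf of a resolution of $\Gamma_2$
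has higher cohomology sheaves in this example. By Proposition \ref{CM}, it is not
the convolution kernel.

\end{document}
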